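\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\im}{\operatorname{im}}
\newcommand{\nb}{\operatorname{nb}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[The Hom--Wan conjecture on knot traces]{The Hom--Wan conjecture on knot traces: counterexamples and exotic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
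Yasui constructed satellite patterns $P_{n,m}$ and $Q_{n,m}$ such that the $n$-traces of $P_{n,m}(K)$ and $Q_{n,m}(K)$ are homeomorphic for every knot $K$. Hom and Wan conjectured that, with one trivial exception, these traces are never diffeomorphic. We disprove the conjecture: the traces are diffeomorphic when $K$ is slice and $n=0$, and for all $K$ and $n$ when $m$ is $-1$ or $-2$. In the other direction, we show that for $m\ge 0$ they are exotic whenever $n<2\tau(K)$, by treating all companions with $\varepsilon(K)=-1$. For nontrivial $K$, we also show that the answer depends only on the concordance class of $K$.
\end{abstract}

\maketitle

The $n$-trace $X_n(K)$ of a knot $K$ is the result of attaching an $n$-framed two-handle to the four-ball along $K$. Akbulut discovered that two traces can form an \emph{exotic pair}, that is, they can be homeomorphic without being diffeomorphic as oriented manifolds \cite{Ak}. Yasui made this systematic \cite{Ya}. He defined winding number one patterns $P_{n,m}$ and $Q_{n,m}$, where $P_{0,0}$ is the Mazur pattern and $n$ counts full twists of the solid torus. The $n$-traces of $P_{n,m}(K)$ and $Q_{n,m}(K)$ differ by a cork twist, so they are always homeomorphic. He distinguished them when $m\ge0$ and $K$ has a suitable Legendrian representative.

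These pairs have since become a standard test for invariants of four-manifolds with boundary. Hayden, Mark, and Piccirillo studied them using the knot Floer invariant $\nu$ \cite{HMP}, and Ren and Willis found further exotic cases using Khovanov homology \cite{RW}. Hom and Wan proved that $\nu$ and $|\varepsilon|$ are invariants of the $n$-trace for every $n$, and deduced the following.

\begin{theorem}[{\cite[Theorem 1.3, (1) and (3)]{HW}}]\label{thm:HW}
If $m\ge0$, $\varepsilon(K)\in\{0,1\}$, and $n<2\tau(K)$, then $X_n(P_{n,m}(K))$ and $X_n(Q_{n,m}(K))$ form an exotic pair.
\end{theorem}

They proposed that the hypotheses can be dropped.

\begin{conjecture}[{\cite[Conjecture 1.5]{HW}; see also \cite[Conjecture 1.2]{ST}}]\label{conj}
For every knot $K$ and all integers $m$ and $n$, the traces $X_n(P_{n,m}(K))$ and $X_n(Q_{n,m}(K))$ form an exotic pair, unless $K$ is the unknot and $m=n=0$.
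\end{conjecture}

We show that this is false, for two different reasons.

\begin{theorem}\label{thm:false}
The traces $X_n(P_{n,m}(K))$ and $X_n(Q_{n,m}(K))$ are diffeomorphic in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is smoothly slice, $n=0$, and $m$ is arbitrary;
\item[(ii)] $m\in\{-1,-2\}$, and $K$ and $n$ are arbitrary.
\end{itemize}
\end{theorem}

On the other hand, the hypothesis on $\varepsilon$ in Theorem \ref{thm:HW} can be removed.

\begin{theorem}\label{thm:true}
If $m\ge0$, then $X_n(P_{n,m}(K))$ and $X_n(Q_{n,m}(K))$ form an exotic pair for every knot $K$ and every $n<2\tau(K)$.
\end{theorem}

By Theorem \ref{thm:false}, neither inequality in Theorem \ref{thm:true} can be relaxed by one. Further cases of Conjecture \ref{conj} with $\varepsilon(K)=0$ are stated in \cite[Theorem 1.3(2)]{HW} and by Sinha and Tsypin \cite{ST}. We do not use these. One of them conflicts with Theorem \ref{thm:false}(ii) at $m=-2$; see Remark \ref{rem:conflict}.

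\subsection*{A first example: the Mazur pattern}
Take $m=0$. For the unknot with $n=0$, both traces are $S^2\times D^2$; this is the exception in Conjecture \ref{conj}. For the stevedore knot $6_1$ with $n=0$, a slice disk shows that both traces are obtained from $S^2\times D^2$ by attaching the same homology cobordism. So the exception spreads to the whole concordance class of the unknot.

Now let $K$ be the left-hand trefoil, for which $\tau=\varepsilon=-1$. Theorem \ref{thm:true} gives an exotic pair for each $n\le-3$. Here both satellites have $\nu=0$ \cite{HW}, so a different argument is needed. We show that the two traces have different relative invariants in the Floer homology of their common boundary, and that no symmetry of the boundary can correct the difference.

The proofs apply to more general corks. We outline them section by section.

\subsection*{Section \ref{sec:setup}: Mazur links}
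A link $L=A\cup B$ of two unknots with linking number $\pm1$, together with a framed knot $(K,n)$, determines homeomorphic four-manifolds $X_A(K,n)$ and $X_B(K,n)$ with the same boundary. Yasui's traces arise from a family of two-bridge links $L_m$.

\subsection*{Section \ref{sec:conc}: Concordance}
We move two-handles across concordances, first of $K$ and then of $L$. This proves Theorem \ref{thm:false}.

\subsection*{Section \ref{sec:sym}: Symmetries of the boundary}
Akbulut and Ruberman pass from relative to absolute exotica by removing the symmetries of the boundary \cite{AR}. Here the boundary does have symmetries, but we show that they all extend over $X_B(K,n)$. One consequence is the following.

\begin{theorem}\label{thm:concordance}
Fix $m$ and $n$, and let $K$ and $K'$ be concordant nontrivial knots. Then Yasui's traces with companion $K$ are diffeomorphic if and only if those with companion $K'$ are.
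\end{theorem}

\subsection*{Section \ref{sec:floer}: Knot Floer homology}
We prove an injectivity statement for two-handle maps, which yields the next theorem. Let $J_L$ be the image of $B$ under a left-handed full twist along $A$. Call $n$ a \emph{cabling slope} of $K$ if $K$ is a $(p,q)$-cable or a $(p,q)$-torus knot and $n=pq$.

\begin{theorem}\label{thm:general}
Suppose that $\nu(J_L)>0$, that $K$ is nontrivial, and that $n\le 2\nu(K)-3$. Suppose also that $L$ is two-bridge or that $n$ is not a cabling slope of $K$. Then $X_A(K,n)$ and $X_B(K,n)$ are not diffeomorphic, with either orientation.
\end{theorem}

When $\varepsilon(K)=-1$ we have $\nu(K)=\tau(K)+1$, and the inequality becomes $n<2\tau(K)$. This is exactly the case of Theorem \ref{thm:true} not covered by Theorem \ref{thm:HW}.

\subsection*{Section \ref{sec:remaining}: The remaining cases}
Our results settle Conjecture \ref{conj}, but they do not classify Yasui's pairs completely. We end by recording what is left.

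\section{Four-manifolds from Mazur links}\label{sec:setup}

Manifolds and concordances are smooth, and $O$ denotes the unknot. We write $\cong_\partial$ for a diffeomorphism which is the identity on the boundary.

\begin{definition}
A \emph{Mazur link} is a link $L=A\cup B$ in $S^3$ with unknotted components and linking number $\pm1$. Let $Y_0$ be the homology sphere obtained by $0$-surgery on both components. Let $W_A$ be the contractible four-manifold in which $A$ is a dotted circle and $B$ is a $0$-framed two-handle, and define $W_B$ by exchanging the roles. Thus $\partial W_A=\partial W_B=Y_0$.
\end{definition}

Let $a\subset Y_0$ be a meridian of $A$. Surgery on $a$, with its $0$-framing from $S^3$, cancels the surgery on $A$ and leaves $S^3_0(B)=S^1\times S^2$. In particular, this is also the Seifert framing of $a$ in $Y_0$.

For a knot $K\subset S^3$, let $Z(K,n)$ be the cobordism obtained from $Y_0\times I$ by attaching an $n$-framed two-handle along $a\#K$. Put
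\[X_A(K,n)=W_A\cup Z(K,n),\qquad X_B(K,n)=W_B\cup Z(K,n).\]
These manifolds are simply connected and have a common boundary $Y(K,n)$. They are homeomorphic, since the identity of $Y_0$ extends to a homeomorphism $W_A\to W_B$ \cite{Fr}.

In $X_A(K,n)$ the new two-handle cancels the one-handle. What remains is the $n$-trace of the $n$-twisted satellite of $K$ with pattern $B\subset S^3\setminus \nb(A)$. For example,
\begin{equation}\label{eq:JL}
X_A(O,-1)\cong X_{-1}(J_L).
\end{equation}

Let $L_m$ be the link in which $B$ is the pattern $P_{0,m}$ in an unknotted solid torus and $A$ is a meridian of that solid torus. This is a Mazur link, and $J_{L_m}=P_{-1,m}(O)$. We use three facts about it from the literature.
\begin{itemize}
\item[(F1)] Yasui's cork twist is the exchange of the zero and the dot on $L_m$, so that
\[X_A(K,n)\cong X_n(P_{n,m}(K)),\qquad X_B(K,n)\cong X_n(Q_{n,m}(K));\]
see \cite[Lemma 4.3]{Ya} and its proof.
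\item[(F2)] Up to mirror image, $L_m$ is the two-bridge link with fraction $(32m+14)/(16m+3)$ \cite[Section 3]{ST}. In particular $L_{-1}=b(18,13)$ and $L_{-2}=b(50,29)$.
\item[(F3)] If $m\ge0$, then $\tau(P_{-1,m}(O))\ge1$. This is shown in \cite{HW} in the proof of Theorem \ref{thm:HW}: the value is $1$ for $m=0$, and raising $m$ changes a negative crossing to a positive one.
\end{itemize}

\section{Concordance}\label{sec:conc}

\subsection{Moving a two-handle}
Surgery along a concordance gives a cobordism between the surgeries on its ends; compare \cite{Go}. The following standard observation says how this interacts with two-handles. Write $h(J)$ for a two-handle attached along a framed knot $J$.

\begin{lemma}\label{lem:trade}
Let $M$ be a compact four-manifold, and let $M'$ be a cobordism starting at $\partial M$. Let $C\subset M'$ be a framed annulus running from a knot $J_0$ in the incoming end to a knot $J_1$ in the outgoing end. If $R$ is obtained from $M'$ by surgery along $C$, then
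\[M\cup M'\cup h(J_1)\ \cong_\partial\ M\cup h(J_0)\cup R.\]
\end{lemma}

\begin{proof}
Both sides contain $M''=M\cup(M'\setminus\nb(C))$. The boundary of $M''$ is the union of the exterior of $J_1$ and the solid torus $\nb(J_0)\cup (T^2\times I)$. Each side is obtained from $M''$ by attaching a two-handle along this solid torus, and the framings agree. On the left the handle is $\nb(C)\cup h(J_1)$. On the right it is the union of $h(J_0)$ with the copy of $D^2\times S^1\times I$ added in the surgery.
\end{proof}

\begin{proposition}\label{prop:conc}
If $K$ and $K'$ are concordant and $X_A(K,n)\cong_\partial X_B(K,n)$, then $X_A(K',n)\cong_\partial X_B(K',n)$.
\end{proposition}

\begin{proof}
There is a concordance in $Y_0\times I$ from $a\#K$ to $a\#K'$. Let $R$ be the result of $n$-surgery along it. Lemma \ref{lem:trade} gives
\[X_A(K',n)\cong_\partial X_A(K,n)\cup R,\qquad X_B(K',n)\cong_\partial X_B(K,n)\cup R.\]
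Extend the given diffeomorphism by the identity of $R$.
\end{proof}

\subsection{Slice companions}

\begin{lemma}\label{lem:unknot}
For every Mazur link, $X_A(O,0)\cong_\partial X_B(O,0)$.
\end{lemma}

\begin{proof}
First, $X_A(O,0)\cong X_0(B)\cong S^2\times D^2$. In $X_B(O,0)$, the attaching circle $A$ has the $0$-framed meridian $a$. Sliding $A$ over $a$ realizes any self-crossing change of $A$, at the cost of changing its framing \cite[Section 5.1]{GS}. Since $A$ is homotopic to a meridian of $B$ in the complement of $B$, we can arrange that $A$ cancels the one-handle. This leaves the $0$-framed unknot $a$, so $X_B(O,0)\cong S^2\times D^2$ as well.

The unique spin structures on the two manifolds restrict to the unique spin structure on $Z(O,0)$, so they agree on $Y(O,0)$. By Gluck's calculation of the mapping class group \cite{Gl}, an orientation-preserving diffeomorphism of $S^2\times S^1$ extends over $S^2\times D^2$ if it preserves the spin structure induced from $S^2\times D^2$.
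\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(i)]
Combine Lemma \ref{lem:unknot}, Proposition \ref{prop:conc}, and (F1).
\end{proof}

\subsection{The links $L_{-1}$ and $L_{-2}$}
For these two links, the exchange of the zero and the dot already extends over the contractible piece.

\begin{proposition}\label{prop:band}
Suppose that one band move turns a Mazur link $L$ into the split union of a Hopf link and an unknot. Then $W_A\cong_\partial W_B$.
\end{proposition}

\begin{proof}
Call the split link $(A_0\cup B_0)\sqcup O$. The reverse band joins two distinct components. It cannot join $A_0$ to $B_0$, since the result would have linking number zero with $O$. After relabelling, it joins $O$ to $B_0$ and produces $B$. We obtain a concordance $C_A\cup C_B$ from the Hopf link to $L$, in which $C_A$ is a product and $C_B$ has one birth and one saddle. Let $R$ be the result of $0$-surgery along both annuli. It is a cobordism from $S^3$ to $Y_0$.

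Cap off $C_B$ with a standard disk for $B_0$. This gives a ribbon disk for the unknot $B$ with one band. By a theorem of Scharlemann \cite{Sc}, a band which turns the two-component unlink into the unknot is trivial. The disk is therefore standard, and attaching $h(A)$ to its exterior gives $W_B$.

That exterior is $(S^1\times B^3)\cup M'$, where $M'$ is obtained from $S^3\times I$ by $0$-surgery along $C_B$. Applying Lemma \ref{lem:trade} to $C_A\subset M'$ gives
\[W_B\ \cong_\partial\ (S^1\times B^3)\cup h(A_0)\cup R\ =\ B^4\cup R.\]
The capped annulus $C_A$ is also a standard disk, so the same argument gives $W_A\cong_\partial B^4\cup R$. The way in which $B^4$ is attached does not matter, because every diffeomorphism of $S^3$ extends over $B^4$ \cite{Ce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(ii)]
For a rational tangle $t$, let $L(t)$ be the numerator closure of $2+t+(-t)$. We use a classical band move; compare \cite{CH}. A band joining the two upper ends of $t+(-t)$ turns $L(t)$ into the connected sum of the numerator closures of $2$ and of $t+(-t)$. The former is a Hopf link and the latter is the two-component unlink. So the result is the split union of a Hopf link and an unknot.

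Up to mirror image, the numerator closure of $p/q+r/s$ is the two-bridge link $b(|ps+qr|,\,ps'+qr')$, where $|rs'-r's|=1$ \cite{ES}. Applying this to $\frac73+\frac{-1}3$ with $(r',s')=(0,1)$, and to $\frac{12}5+\frac{-2}5$ with $(r',s')=(-1,2)$, gives
\[L(\tfrac13)=b(18,7),\qquad L(\tfrac25)=b(50,19).\]
Since $7\cdot13\equiv1\pmod{18}$ and $19\cdot29\equiv1\pmod{50}$, these are $L_{-1}$ and $L_{-2}$ up to mirror image, by (F2). The hypothesis of Proposition \ref{prop:band} is unaffected by mirroring, so $W_A\cong_\partial W_B$ for both links. Now extend by the identity of $Z(K,n)$ and use (F1).
\end{proof}

\begin{remark}\label{rem:conflict}
The components of a two-bridge link can be interchanged, so the band may be taken to lie on the pattern. Hence $P_{0,-1}$ and $P_{0,-2}$ are concordant to the core of the solid torus. For $m=-1$ this is noted in \cite{ST}, where that case of the conjecture is left open. For $m=-2$ it implies $\varepsilon(P_{n,-2}(K))=\varepsilon(K)$. Thus the values of $\varepsilon$ stated for $m=-2$ in \cite[Theorem 1.3]{ST}, and the resulting cases of \cite[Corollary 1.4]{ST}, are incompatible with the description (F2) given in the same paper. Part (i) of Theorem \ref{thm:false} does not use (F2).
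\end{remark}

\section{Symmetries of the boundary}\label{sec:sym}

Throughout this section we assume:
\begin{equation}\tag{$*$}\label{eq:star}
\text{$K$ is nontrivial, and either $L$ is two-bridge or $n$ is not a cabling slope of $K$.}
\end{equation}
We use two facts about a nontrivial knot in $S^3$. No surgery on it gives $S^1\times S^2$ \cite{Ga}, and only the trivial surgery gives $S^3$ \cite{GL}.

\subsection{A decomposition}
Regard $A$ as a knot in $S^3_0(B)=\partial(S^1\times B^3)$. Let $\Omega$ be a tubular neighborhood of $A$ which contains $a\#K$, and let $N$ be the closure of its complement. Then
\[X_B(K,n)=(S^1\times B^3)\cup_{\Omega\times 0}\big((\Omega\times I)\cup h(A)\cup h(a\#K)\big).\]
The union $(\Omega\times I)\cup h(A)$ is a four-ball. In its boundary, $a$ and the core of $\Omega\times0$ form a Hopf link, and the $0$-framing of $a$ is unchanged. So the second piece is $X_n(K)$, and $\Omega\times0$ is a neighborhood of a meridian of $K$. This meridian is isotopic in $S^3_n(K)$ to the core of the surgery. Therefore
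\begin{equation}\label{eq:decomp}
X_B(K,n)=(S^1\times B^3)\cup_\Omega X_n(K),\qquad Y(K,n)=N\cup_T E,
\end{equation}
where $E$ is the exterior of $K$, and $\Omega$ is identified with the surgery solid torus. On the torus $T$, the meridian $\mu_A$ of $A$ is identified with the slope $n$ of $K$.

The manifold $N$ is also the exterior of $a$ in $Y_0$, so it is an integer homology solid torus. Since $A$ generates $H_1(S^1\times S^2)$, the unique slope on $T$ which is null-homologous in $N$ is $\mu_A$. For the same reason $N$ is irreducible: a sphere missing $A$ separates $S^1\times S^2$, so it bounds a ball, and that ball cannot contain $A$. If $Y_0\ne S^3$, then $N$ is not a solid torus, and so $T$ is incompressible.

\subsection{The torus $T$ is canonical}

\begin{lemma}\label{lem:seifert}
A Seifert fibered integer homology solid torus with an $S^1\times S^2$ filling is a solid torus.
\end{lemma}

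\begin{proof}
The base orbifold is orientable, since the first homology has no torsion. Hence the manifold fibers over the circle, and the homology condition implies that a connected fiber has one boundary component. The only filling with $b_1>0$ caps off the fibers. It is $S^1\times S^2$ only if the fiber is a disk.
\end{proof}

\begin{lemma}\label{lem:jsj}
If $Y_0\neq S^3$, then $T$ is a JSJ torus of $Y(K,n)$.
\end{lemma}

\begin{proof}
Otherwise the JSJ pieces of $N$ and $E$ adjacent to $T$ are Seifert fibered, with a common fiber slope $\varphi$. Let $S$ be the piece in $N$. Its base is planar, as $S$ lies in a homology sphere. By Lemma \ref{lem:seifert}, $S\ne N$. Let $M_0,\dots,M_k$ be the components of the closure of $N\setminus S$. They are integer homology solid tori with incompressible boundary.

Suppose that $\varphi\neq\mu_A$. Then the filling $S(\mu_A)$ is Seifert fibered. It must be a solid torus, because $S^1\times S^2$ contains no incompressible torus. The knot $A$ is a fiber of this solid torus and generates its homology, so it is a core. But then $S=T^2\times I$, which is not a JSJ piece.

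So $\varphi=\mu_A$ is the slope $n$. If the outermost piece of a knot exterior is Seifert fibered, its fiber is a meridian or a cabling slope. By \eqref{eq:star}, $L$ is therefore two-bridge.

The filling $N(\varphi)=S^1\times S^2$ is the connected sum of the fillings of the $M_i$ along the fiber of $S$, together with a nontrivial lens space for each exceptional fiber. So $S$ has no exceptional fibers, which forces $k\ge1$. Moreover one $M_i$, say $M_0$, has an $S^1\times S^2$ filling. By Lemma \ref{lem:seifert}, $M_0$ is not Seifert fibered.

Fill $N$ along a slope at distance at least two from $\varphi$. The JSJ tori of $N$ remain JSJ tori, and the filled piece $S$ is an interior vertex of the JSJ tree. The resulting manifold is a surgery on a two-bridge link, so it has a genus two Heegaard splitting. By Kobayashi's classification \cite{Ko}, if the JSJ graph of a closed irreducible manifold of genus two is a tree with at least three vertices, then there are exactly three pieces and the outer two are Seifert fibered. Hence $M_0$ is Seifert fibered, a contradiction.
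\end{proof}

\begin{lemma}\label{lem:preserve}
If $Y_0\ne S^3$, then every diffeomorphism $f$ of $Y(K,n)$ is isotopic to one that preserves $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:jsj}, we may assume that $E$ and $E'=f(E)$ are unions of JSJ pieces. Each is bounded by a single torus. So either they are nested, or $N\subset E'$, or $E'\subset N$. If they are nested then they are equal, since they have the same number of pieces. If $N\subset E'$, then $N$ embeds in $S^3$. It is then the exterior of a nontrivial knot with an $S^1\times S^2$ surgery, which is impossible.

Suppose that $E'\subset N\subset S^1\times S^2$. The torus $\partial E'$ compresses in $S^1\times S^2$, necessarily into the complement of $E'$. Let $\alpha$ be the slope of the compression. The complement of $E'$ is then $(S^1\times D^2)\#M$ for a closed manifold $M$ with $E'(\alpha)\#M=S^1\times S^2$. The two facts recalled above give $E'(\alpha)=S^3$, $M=S^1\times S^2$, and $\alpha=f(\mu_K)$.

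In particular, the complement of $E'$ contains a nonseparating sphere. It meets $A$ algebraically once, so $\mu_A$ is null-homologous in $N\setminus\operatorname{int}E'$. The compressing disk, punctured by $A$, shows that $\alpha$ is null-homologous there too. Hence $f(\mu_K)$ is null-homologous in $f(N)$, so $\mu_K$ is null-homologous in $N$. This is a contradiction, because the only such slope is $n$.
\end{proof}

\subsection{Extending symmetries}

\begin{proposition}\label{prop:extend}
If $Y_0\ne S^3$, then every diffeomorphism $f$ of $Y(K,n)$, orientation-preserving or not, extends over $X_B(K,n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:preserve}, we may assume that $f$ preserves $E$ and $N$ and is linear on $T$. It preserves the slope $\mu_K$ by \cite{GL}. It also preserves the slope $n$, since this is the slope that is null-homologous in $N$.

So $f|_E$ extends to a diffeomorphism of $S^3$ preserving $K$ and its framing. This extends over $B^4$ \cite{Ce}, and then linearly over the two-handle. We obtain a diffeomorphism $g$ of $X_n(K)$ which preserves $\Omega$. Together, $g|_\Omega$ and $f|_N$ form a diffeomorphism of $S^1\times S^2$. Every such diffeomorphism extends over $S^1\times B^3$ \cite{LP}. Now apply \eqref{eq:decomp}.
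\end{proof}

\begin{corollary}\label{cor:absolute}
Assume \eqref{eq:star}. If $X_A(K,n)$ and $X_B(K,n)$ are diffeomorphic, with either orientation, then $X_A(K,n)\cong_\partial X_B(K,n)$.
\end{corollary}

\begin{proof}
If $Y_0\ne S^3$, compose the diffeomorphism with an extension over $X_B(K,n)$ of the inverse of its restriction to the boundary. If $Y_0=S^3$, then $a$ is unknotted \cite{Ga}, so $N$ is a solid torus and the handles of $W_B$ cancel. Thus $W_B\cong B^4$, and by symmetry $W_A\cong B^4$. Hence $W_A\cong_\partial W_B$ \cite{Ce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concordance}]
The links $L_m$ are two-bridge, so \eqref{eq:star} holds for both $K$ and $K'$. Apply Corollary \ref{cor:absolute} and Proposition \ref{prop:conc}.
\end{proof}

\section{Knot Floer homology}\label{sec:floer}

\subsection{Background and notation}
We work over $\F=\Z/2$ and put $\cR=\F[U,V]/(UV)$. For an oriented knot $J$ in a homology sphere $Y$, let $C(J)$ be its knot Floer complex over $\cR$ \cite{OSknot}. The variables $U$ and $V$ have Alexander degrees $-1$ and $1$. Let $H_s(J)$ be the homology of $C(J)$ in Alexander degree $s$; this is the homology of the complex usually called $\widehat A_s$. Setting $(U,V)=(0,1)$ and $(U,V)=(1,0)$ gives, respectively, the maps
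\[v_s,\ h_s\colon H_s(J)\to\HFhat(Y).\]
We have $v_s=0$ for $s\ll0$ and $h_s=0$ for $s\gg0$. Reversing the orientation of $J$ interchanges $v_s$ and $h_{-s}$. For a knot in $S^3$, $\nu$ is the least $s$ with $v_s\ne0$, and $h_s=0$ for $s>-\nu$. We have $\nu=\tau+1$ if $\varepsilon=-1$, and $\nu=\tau$ otherwise \cite{Hom}.

Let $F_s\colon\HFhat(Y)\to\HFhat(Y_n(J))$ be the map induced by the $n$-framed two-handle along $J$, in the spin$^c$ structure whose first Chern class evaluates to $2s-n$ on a fixed generator of $H_2$. Conjugation takes $s$ to $n-s$. Put
\[I_s=\im v_s+\im h_{s-n}\subset\HFhat(Y).\]
We use the following parts of the surgery formula of Ozsv\'ath and Szab\'o \cite[Theorem 1.1 and Sections 4.7--4.8]{OSint}.
\begin{itemize}
\item[(S1)] For $n\ne0$, $\HFhat(Y_n(J))$ is the homology of the mapping cone of a map $\bigoplus_s H_s(J)\to\bigoplus_s\HFhat(Y)$, in which the $s$-th copy of $\HFhat(Y)$ receives $v_s$ and $h_{s-n}$. For a suitable choice of generator, the inclusion of that copy induces $F_s$. In particular, if $\sum_sF_s(y_s)=0$, then $y_s\in I_s$ for each $s$.
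\item[(S2)] The mapping cone of $v_s+\theta h_s$ over the field $\F(\theta)$ computes $\HFhat(Y_0(J),s)$ with twisted coefficients in $\F(\theta)$, where $Y_0(J)$ denotes zero surgery on $J$.
\end{itemize}
We also use the composition law, diffeomorphism invariance, and blow-up formula for cobordism maps \cite{OSfour,Zgraph}. Maps on $\HFhat$ depend on a path between basepoints. Our fillings are simply connected, so this causes no ambiguity.

\subsection{The relative invariants}
The manifolds $W_A$ and $W_B$, viewed as cobordisms from $S^3$, determine classes $x_A,x_B\in\HFhat(Y_0)$. Akbulut and Durusoy showed that the twist on the Mazur cork acts nontrivially on Floer homology \cite{AD}; see also \cite{AK}. The following criterion suits our purposes.

\begin{lemma}\label{lem:differ}
If $\nu(J_L)>0$, then $x_A\ne x_B$.
\end{lemma}

\begin{proof}
Let $F$ be the sum of the two maps induced by $Z(O,-1)$ in the spin$^c$ structures with $c_1=\pm1$. The knot $a$ bounds the cocore of the two-handle in $W_B$. So $X_B(O,-1)$ contains a sphere of square $-1$, and is the blow-up of a homology ball. By the blow-up formula, the two summands of $F(x_B)$ agree. Hence $F(x_B)=0$.

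By \eqref{eq:JL}, $F(x_A)$ is identified with $F_0(1)+F_{-1}(1)$ for $-1$-surgery on $J_L\subset S^3$. Since $\nu(J_L)>0$, we have $I_0=\im v_0+\im h_1=0$. So $F(x_A)\neq0$ by (S1).
\end{proof}

\subsection{The knot $a$}
In this subsection, $v_t$ and $h_t$ are the maps associated with $a\subset Y_0$. Define subspaces of $\HFhat(Y_0)$ by
\[G_t^+=v_t(\ker h_t),\qquad G_t^-=h_t(\ker v_t).\]
The next lemma rests on the vanishing of twisted Floer homology for $S^1\times S^2$. Hom and Lidman used this vanishing in a similar way, for a different purpose \cite{HL}.

\begin{lemma}\label{lem:heights}
We have $\displaystyle\bigcap_{t\in\Z}\,(G_t^++G^-_{t+1})=0$, and $G^-_{t+1}\subset G_t^-$ for every $t$.
\end{lemma}

\begin{proof}
If $z\in H_{t+1}(a)$, then $v_t(Uz)=0$ and $h_t(Uz)=h_{t+1}(z)$. This proves the second claim.

Next we show that $G_t^+\cap G_t^-=0$. Zero surgery on $a$ is $S^1\times S^2$, whose Floer homology with coefficients in $\F(\theta)$ vanishes. So $v_t+\theta h_t$ is injective, by (S2). Suppose that $p=v_t(z_1)=h_t(z_2)$, where $h_t(z_1)=v_t(z_2)=0$. Then
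\[(v_t+\theta h_t)(\theta z_1+z_2)=\theta p+\theta p=0.\]
It follows that $\theta z_1+z_2=0$, so $z_1=0$ and $p=0$.

Now let $y$ lie in the intersection. Since $G_t^+=0$ for $t\ll0$, we have $y\in G_t^-$ for $t\ll0$. Suppose that $y\in G_t^-$, and write $y=p+q$ with $p\in G_t^+$ and $q\in G^-_{t+1}\subset G_t^-$. Then $p\in G_t^+\cap G_t^-=0$, so $y\in G^-_{t+1}$. By induction, $y\in G_t^-$ for all $t$. But $G_t^-=0$ for $t\gg0$.
\end{proof}

\subsection{The companion}
We need only the distinguished component of the immersed curve invariant of $K$, due to Hanselman, Rasmussen, and Watson \cite{HRW1}, \cite[Section 4]{HRW2}. In algebraic terms it gives the following splitting; see also \cite[Corollary 6.2]{DHST}.

Up to homotopy, $C(K)=C_0\oplus C'$, where $C'$ becomes acyclic under both specializations of $(U,V)$. The complex $C_0$ has a basis $e_0,\dots,e_{2k}$, given by the successive intersections of the distinguished curve with the vertical line through the punctures. Consecutive basis elements are joined by one arrow, and there are no other arrows. The labels are alternately positive powers of $U$ and of $V$, beginning with $U$. Thus $e_0$ generates the homology at $(U,V)=(0,1)$, and $e_{2k}$ generates it at $(U,V)=(1,0)$. The Alexander degree of $e_0$ is $\tau(K)$, and $\nu(K)=\tau(K)+1$ exactly when an arrow leaves $e_0$.

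\begin{lemma}\label{lem:pi}
There is an $\cR$-linear chain map $\pi\colon C(K)\to\cR$ of Alexander degree $1-\nu(K)$ which induces an isomorphism on homology at $(U,V)=(0,1)$ and the zero map at $(U,V)=(1,0)$.
\end{lemma}

\begin{proof}
Let $\pi$ vanish on $C'$ and on $e_i$ for $i>0$. If an arrow leaves $e_0$, put $\pi(e_0)=1$. This is a chain map because no arrow enters $e_0$. Its degree is $-\tau(K)=1-\nu(K)$, and it kills $e_{2k}$ because $k>0$.

Otherwise put $\pi(e_0)=V$. This is a chain map because any arrow entering $e_0$ is labelled by a positive power of $U$, and $UV=0$. Its degree is $1-\tau(K)=1-\nu(K)$, and it vanishes when $V=0$.
\end{proof}

\begin{proposition}\label{prop:inject}
Let $I_s\subset\HFhat(Y_0)$ be the subspaces associated with $n$-surgery on $a\#K$. If $n\le2\nu(K)-3$, then $\bigcap_sI_s=0$.
\end{proposition}

\begin{proof}
Write $\nu=\nu(K)$. The K\"unneth theorem gives $C(a\#K)\simeq C(a)\otimes_\cR C(K)$. At $(U,V)=(0,1)$ it induces the usual identification of $\HFhat(Y_0\#S^3)$ with $\HFhat(Y_0)$; see \cite[Theorem 7.1]{OSknot} and \cite{Zsum}.

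For $z\in H_s(a\#K)$, put $z'=(1\otimes\pi)_*z\in H_{s-\nu+1}(a)$. By Lemma \ref{lem:pi}, we have $v_{s-\nu+1}(z')=v_s(z)$ and $h_{s-\nu+1}(z')=0$. Therefore the maps for $a\#K$ satisfy
\[\im v_s\subset G^+_{s-\nu+1}.\]
Reversing the orientations of $a$ and $K$ leaves $\nu$ unchanged and interchanges $G_t^+$ with $G^-_{-t}$. So the same argument gives
\[\im h_s\subset G^-_{s+\nu-1}.\]
Set $t=s-\nu+1$. Since $2\nu-2-n\ge1$, we obtain
\[I_s\ \subset\ G_t^++G^-_{t+2\nu-2-n}\ \subset\ G_t^++G^-_{t+1}.\]
Now apply Lemma \ref{lem:heights}.
\end{proof}

\subsection{Exotic pairs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that the two manifolds are diffeomorphic. By Corollary \ref{cor:absolute}, there is a diffeomorphism $\Phi\colon X_A(K,n)\to X_B(K,n)$ which is the identity on the boundary. Identify the second homology of each side with $H_2(Z(K,n))\cong\Z$, so that $\Phi_*=\pm1$. Let $F_s$ be the maps induced by $Z(K,n)$, and put $y=x_A+x_B$. We will show that $y=0$, contradicting Lemma \ref{lem:differ}.

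Assume first that $n\ne0$. If $\Phi_*=1$, then $F_s(x_A)=F_s(x_B)$ for all $s$, so $y\in I_s$ for all $s$ by (S1). If $\Phi_*=-1$, then $F_s(x_A)=F_{n-s}(x_B)$ for all $s$. When $2s=n$, this again gives $y\in I_s$. When $2s\ne n$, the equations for $s$ and for $n-s$ give $x_A\in I_s$ and $x_B\in I_s$. In every case $y\in\bigcap_sI_s$, so $y=0$ by Proposition \ref{prop:inject}.

Now let $n=0$. Since $2\nu(K)-3$ is odd, it is at least $1$. Attach a $(-1)$-framed two-handle to both manifolds along a meridian of $a\#K$, and extend $\Phi$ by the identity. This gives
\[X_A(K,1)\#\CPb\ \cong_\partial\ X_B(K,1)\#\CPb.\]
The induced isometry of the rank two unimodular lattice $H_2$ fixes the nonzero isotropic class coming from $H_2(Y(K,0))$, so it is the identity. By the blow-up formula, each map induced by $Z(K,1)$ takes the same value on $x_A$ and $x_B$. Applying (S1) and Proposition \ref{prop:inject} with $n=1$ gives $y=0$.
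\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
By Theorem \ref{thm:HW}, we may assume that $\varepsilon(K)=-1$. Then $K$ is nontrivial and
\[n\le2\tau(K)-1=2\nu(K)-3.\]
The link $L_m$ is two-bridge, and $\nu(J_{L_m})\ge\tau(J_{L_m})\ge1$ by (F3). The result follows from Theorem \ref{thm:general} and (F1).
\end{proof}

\section{The remaining cases}\label{sec:remaining}

Apart from the counterexamples in Theorem \ref{thm:false}(i), our arguments do not decide the cases with $m\le-3$, or those with $m\ge0$ and $n\ge2\tau(K)$. For slice companions there is a simple reason why the method of Section \ref{sec:floer} stops where it does.

\begin{proposition}
If $K$ is slice and $n\ge0$, then for every $m$ the traces $X_n(P_{n,m}(K))$ and $X_n(Q_{n,m}(K))$ become diffeomorphic after connected sum with $n$ copies of $\CPb$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:unknot} and Proposition \ref{prop:conc} give $X_A(K,0)\cong_\partial X_B(K,0)$. Attach $(-1)$-framed two-handles to both sides along $n$ meridians of $a\#K$. This replaces $Z(K,0)$ by $Z(K,n)\#n\CPb$.
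\end{proof}

Now fix $m\ge0$ and $n=0$. The companions for which Yasui's traces are diffeomorphic form a union of concordance classes. This union contains the slice knots, and all of its members have $\tau\le0$.

\begin{question}
Does it contain a knot which is not slice? In particular, does it contain the figure eight knot?
\end{question}

\end{document}
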